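\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly area decreasing entire graphs]{Mean curvature flow of weakly area decreasing entire graphs in arbitrary codimension}
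\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the graphical mean curvature flow of maps $\f:\R^m\to\R^n$ that do not increase two-dimensional areas, for all $m$ and $n$. Every locally \textsc{Lipschitz} map of this kind generates a smooth solution for all positive times, without any assumption at infinity. For \textsc{Lipschitz} data we show that the solution is unique in its class, and that the normalized flow converges to a self-expander if and only if the initial graph has a unique tangent cone at infinity. The proofs rest on a maximum principle that couples the area decreasing condition with a \textsc{Jacobi} field of the flow.
\end{abstract}
\maketitle

\section*{Introduction and summary}

The basic theorems on the mean curvature flow of entire graphs are due to \textsc{Ecker} and \textsc{Huisken}. A locally \textsc{Lipschitz} function on $\R^m$, however fast it grows, generates a smooth graphical flow for all time \cite{EH91}, and a \textsc{Lipschitz} graph that is conical at infinity approaches a self-expander after rescaling \cite{EH89}; see also \textsc{Stavrou} \cite{St}. In higher codimension a gradient bound no longer gives regularity, as the minimal cones of \textsc{Lawson} and \textsc{Osserman} \cite{LO} show, and one has to impose a condition on the differential.

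Let $\M_t\subset\R^{m+n}$ be the graph of $\f(\cdot,t):\R^m\to\R^n$, with position vector $\F=(\x,\f)$, second fundamental form $A$ and mean curvature vector $\HH$. The graphs move with normal velocity $\HH$ precisely when
\begin{equation}\label{mcf}\tag{MCF}
\partial_t\f=g^{ij}\partial_i\partial_j\f,\qquad g_{ij}=\delta_{ij}+\langle\partial_i\f,\partial_j\f\rangle .
\end{equation}
By a \emph{solution} on $(0,T]$ we mean a continuous map on $\R^m\times[0,T]$ that is smooth and satisfies \eqref{mcf} for $t>0$, and whose differential $\D\f$ is bounded on bounded subsets of $\R^m\times(0,T]$. Its \emph{initial value} is $\f_0=\f(\cdot,0)$. A \emph{longtime solution} is one that is defined for all $t\ge0$. We write $|\D\f|=\lambda_1\ge\lambda_2\ge\dots$ for the singular values of $\D\f$, continued by zeros. A locally \textsc{Lipschitz} map is \emph{weakly area decreasing} if
$$\lambda_1\lambda_2\le1\quad\text{almost everywhere,}$$
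and \emph{uniformly area decreasing} if $\lambda_1$ is bounded and $\lambda_1\lambda_2$ is bounded by a constant less than one. For $n=1$ every locally \textsc{Lipschitz} function is weakly area decreasing.

The result closest to ours is due to \textsc{Savas-Halilaj} and \textsc{Smoczyk} \cite{SS}. They assume that $n=2$, that $\f_0$ is smooth and uniformly area decreasing, and that all $|\nabla^kA|$ are bounded on $\M_0$. They obtain a longtime solution, and convergence of the normalized flow to a self-expander provided that
\begin{equation}\label{cone}\tag{$*$}
|\F_0^\perp|\le c\,(1+|\F_0|)^{1-\delta}\quad\text{for some }c,\delta>0.
\end{equation}
Earlier, \textsc{Lubbe} treated contractions \cite{Lu1} and area decreasing maps of the plane \cite{Lu2}. \textsc{Lipschitz} initial data have been studied under smallness or approximability assumptions \cite{KL,CHN}, and in the \textsc{Lagrangian} case, where \eqref{mcf} reduces to a scalar equation \cite{CCH,CCY}; for recent work on that case see \cite{TTW2,LW}. For area decreasing maps between compact manifolds we refer to \cite{TW,TTW,LTW}.

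We remove the restriction on the codimension, the strictness of the inequality and the regularity of the data, and we replace \eqref{cone} by a necessary and sufficient condition. Let $m,n\ge1$ be arbitrary and let $\f_0:\R^m\to\R^n$ be weakly area decreasing.
\begin{enumerate}[(1)]
\item If $\f_0$ is locally \textsc{Lipschitz}, it is the initial value of a weakly area decreasing longtime solution (Theorem \ref{existence}). No condition at infinity is needed.
\item If $\f_0$ is \textsc{Lipschitz}, there is only one such solution. It satisfies $t^{k+1}|\nabla^kA|^2\le K_k$, and it depends \textsc{Lipschitz} continuously on $\f_0$ (Theorems \ref{existence} and \ref{unique}).
\item If $\f_0$ is \textsc{Lipschitz}, the normalized flow converges if and only if $\lim_{R\to\infty}\f_0(R\x)/R$ exists for every $\x$. The limit is the only weakly area decreasing \textsc{Lipschitz} self-expander asymptotic to this cone (Theorem \ref{asymptotic}).
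\end{enumerate}

Three difficulties have to be overcome. First, the convergence proof in \cite{SS} compares \textsc{Jacobi} fields with a scalar function of the singular values, and uses that the normal bundle has rank two. In Section \ref{sec1} we replace this by a tensor maximum principle that holds in every codimension. Second, the condition $\lambda_1\lambda_2\le1$ is not convex, so that rough data cannot simply be mollified. In Section \ref{sec3} we use the flow itself to produce admissible smooth approximations. Third, the maximum principle degenerates where $\lambda_1\lambda_2=1$. In Section \ref{sec4} we compensate for this with a bounded solution of an auxiliary heat equation, and obtain a \textsc{Liouville} theorem for \textsc{Jacobi} fields. Uniqueness and convergence follow in Sections \ref{sec5} and \ref{sec6}.

In the appendix we show that, for \textsc{Lipschitz} data, existence, uniqueness and the convergence criterion persist somewhat beyond the threshold $\lambda_1\lambda_2=1$. We make no claim about uniqueness among solutions with large $\lambda_1\lambda_2$, or for initial values that are only locally \textsc{Lipschitz}.

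\section{Maximum principles in arbitrary codimension}\label{sec1}

Replacing $\f$ by $(\x,\x')\mapsto(\f(\x),0)$ changes neither \eqref{mcf} nor the non-zero singular values. Whenever we estimate a given solution we may therefore assume that
$$m=n\ge2,$$
and we do so without further comment. The letter $\Lambda\ge1$ always denotes a bound for $|\D\f|$. Unless stated otherwise, $K,K_0,K_1,\dots$ depend only on $m$, $n$ and $\Lambda$.

We write $\Box=\frac{d}{dt}-\Delta$ for the heat operator of the flow, where $\frac d{dt}$ is the derivative along the normal motion. On functions of $(\x,t)$ it equals $\partial_t-g^{ij}\partial_i\partial_j$. On normal fields and tensors it is formed with the normal connection. A \emph{\textsc{Jacobi} field} is a normal field $V$ with
$$\Box V=\langle A^V,A\rangle:=\sum_{k,l}\langle A(e_k,e_l),V\rangle A(e_k,e_l).$$
This is the linearized flow: if $\w$ solves the linearization of \eqref{mcf}, then $(0,\w)^\perp$ is a \textsc{Jacobi} field.

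At a given point choose orthonormal bases $\alpha_i,\beta_i$ with $\D\f(\alpha_i)=\lambda_i\beta_i$, and set
$$e_i=\frac{(\alpha_i,\lambda_i\beta_i)}{\sqrt{1+\lambda_i^2}},\quad
\nu_i=\frac{(-\lambda_i\alpha_i,\beta_i)}{\sqrt{1+\lambda_i^2}},\quad
\sigma_i=\frac{1-\lambda_i^2}{1+\lambda_i^2},\quad
\tau_i=\frac{2\lambda_i}{1+\lambda_i^2},$$
and $h^i_{jk}=\langle A(e_j,e_k),\nu_i\rangle$. Let $J(\x,\mathbf y)=(-\x,\mathbf y)$. Then
$$\langle J\nu_i,\nu_j\rangle=\sigma_i\delta_{ij}=-\langle Je_i,e_j\rangle,\qquad\langle Je_i,\nu_j\rangle=\tau_i\delta_{ij}.$$
We denote by $C$ the symmetric endomorphism of the normal bundle with $\langle C\xi,\eta\rangle=\langle J\xi,\eta\rangle$. It is the normal counterpart of the tensor of \textsc{Tsui} and \textsc{Wang} \cite{TW}. Its eigenvalues are $-1<\sigma_1\le\dots\le\sigma_m\le1$, and $B=\sqrt{1-C^2}$ has the eigenvalues $\tau_i$. A map is weakly area decreasing if and only if
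$$\p:=\sigma_1+\sigma_2=\frac{2(1-\lambda_1^2\lambda_2^2)}{(1+\lambda_1^2)(1+\lambda_2^2)}\ge0 .$$

Normal vectors at a point will always be extended parallelly, first along radial geodesics and then in time. As maps into $\R^{2m}$, the $\nu_i$ then satisfy $\partial_{e_k}\nu_i=-\sum_lh^i_{kl}e_l$ at that point and, by the \textsc{Codazzi} equation, $\Box\nu_i=\langle A^{\nu_i},A\rangle$. Differentiating $C_{ij}=\langle J\nu_i,\nu_j\rangle$ gives
\begin{equation}\label{evolC}
\nabla_kC_{ij}=-\tau_jh^i_{jk}-\tau_ih^j_{ik},\qquad
\Box C_{ij}=\sum_{k,l}(\sigma_i+\sigma_j+2\sigma_l)h^i_{kl}h^j_{kl}.
\end{equation}

Let $W$ be a normal vector, let $\mu_1\le\mu_2$ be the two smallest eigenvalues of $C-W\otimes W$, and let $\xi_1,\xi_2$ be corresponding orthonormal eigenvectors, spanning the plane $P$. For pairs $X=(X_1,X_2)$ of normal vectors define
\begin{align*}
Q_0(X)&=\langle(C-\mu_2)X_1,X_1\rangle+\langle(C-\mu_1)X_2,X_2\rangle,\\
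b(X)&=\langle B\xi_1,X_1\rangle+\langle B\xi_2,X_2\rangle .
\end{align*}
We call a linear form $\ell$ \emph{admissible} if
$$Q(X):=Q_0(X)+2\ell(X)b(X)-\ell(X)^2\tr_PC\ge0\quad\text{for all }X.$$
The following algebraic fact is the heart of the paper. It requires no sign condition on $\p$.

\begin{lemma}\label{algebra}
There is an admissible form $\ell$ with
$$\ell(X)^2\le\frac{\mu_2-\mu_1}{1+\sigma_1}\,|X|^2.$$
\end{lemma}

\begin{proof}
The assertion passes to limits of the data $C,W,\xi_1,\xi_2$, because the forms $\ell$ stay bounded. Multiply $C$ and $W\otimes W$ by a number slightly less than one, and then perturb the eigenvalues of $C-W\otimes W$ and the components of $W$ in a fixed eigenbasis. We may thus assume that $\sigma_m<1$, that these eigenvalues are distinct, and that none of these components vanishes. The eigenvalues then interlace strictly,
$$\mu_1<\sigma_1<\mu_2<\sigma_2 .$$
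Put $d=\mu_2-\mu_1$ and $W_a=\langle W,\xi_a\rangle$. From $(C-\mu_a)\xi_a=W_aW$ we get
$$(C-\mu_2)^{-1}\xi_1=\frac1d\Bigl(\frac{W_1}{W_2}\xi_2-\xi_1\Bigr),\qquad
(C-\mu_1)^{-1}\xi_2=\frac1d\Bigl(\xi_2-\frac{W_2}{W_1}\xi_1\Bigr),$$
and hence
\begin{equation}\label{resolvent}
\langle(C-\mu_2)^{-1}\xi_1,\xi_1\rangle=-\frac1d,\qquad\langle(C-\mu_1)^{-1}\xi_2,\xi_2\rangle=\frac1d .
\end{equation}
Let $Z=\bigl((C-\mu_2)^{-1}B\xi_1,\,(C-\mu_1)^{-1}B\xi_2\bigr)$. The bilinear form of $Q_0$ satisfies $Q_0(Z,X)=b(X)$. Since
$$B^2(C-\mu)^{-1}=(1-\mu^2)(C-\mu)^{-1}-(C+\mu),$$
the identities \eqref{resolvent} yield
$$Q_0(Z)=b(Z)=\frac{\mu_2^2-\mu_1^2}{d}-\tr_PC-(\mu_1+\mu_2)=-\tr_PC .$$
Consequently $Q(X)=Q_0\bigl(X+\ell(X)Z\bigr)$ for every linear form $\ell$. By interlacing, $Q_0$ is non-negative on the hyperplane $\langle X_1,\nu_1\rangle=0$. Therefore
$$\ell(X)=-\frac{\langle X_1,\nu_1\rangle}{\langle Z_1,\nu_1\rangle}$$
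is admissible, once we know that the denominator does not vanish. As $\sigma_j>\mu_2$ for $j\ge2$, the first identity in \eqref{resolvent} implies $\langle\xi_1,\nu_1\rangle^2\ge(\mu_2-\sigma_1)/d$. Since $\mu_2<1$, we conclude
$$\langle Z_1,\nu_1\rangle^2=\frac{(1-\sigma_1^2)\langle\xi_1,\nu_1\rangle^2}{(\mu_2-\sigma_1)^2}\ge\frac{1-\sigma_1^2}{d(\mu_2-\sigma_1)}\ge\frac{1+\sigma_1}{d}.\qedhere$$
\end{proof}

Given an admissible $\ell$, we set
$$Y^k_a=\sum_j\langle A(e_k,e_j),\xi_a\rangle\nu_j,\qquad Y^k=(Y^k_1,Y^k_2),\qquad c_k=\ell(Y^k),\qquad c=\sum_kc_ke_k .$$
Note that $\sum_k|Y^k|^2=|A^P|^2$, where the superscript $P$ denotes orthogonal projection onto $P$. For the form provided by Lemma \ref{algebra} we have
\begin{equation}\label{cbound}
|c|^2\le\tfrac12(2+|W|^2)(1+\lambda_1^2)|A|^2 .
\end{equation}
We say that a smooth function $\phi$ \emph{touches} $q$ \emph{from below} at $(\x_0,t_0)$ if $\phi=q$ at this point and $\phi\le q$ at nearby points with $t\le t_0$. A continuous function $q$ is a \emph{supersolution} if $\Box\phi\ge0$ at every such point.

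\begin{proposition}\label{key}
Let $W$ be a normal field along a smooth solution of \eqref{mcf}, with
$$\Box W=\langle A^W,A\rangle-\gamma W$$
for some function $\gamma$. If $\phi$ touches $\mu_1+\mu_2$ from below, then at the point of contact
\begin{equation}\label{keyineq}
\tfrac12\Box\phi\ge\langle c,\nabla\phi\rangle+\phi\bigl(|c|^2+|A^P|^2\bigr)+\gamma|W^P|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Extend $\xi_1,\xi_2$ and let $G=\tr_P(C-W\otimes W)$. Then $G\ge\mu_1+\mu_2\ge\phi$, with equality at the point. Thus $\nabla\phi=\nabla G$ and $\Box\phi\ge\Box G$ there. From \eqref{evolC} and the equation for $W$,
\begin{align}
\tfrac12\nabla_kG&=-b(Y^k)-\langle W^P,\nabla_kW\rangle,\label{gradG}\\
\tfrac12\Box G&=\sum_{k,a}\langle(C+\mu_a)Y^k_a,Y^k_a\rangle+\sum_k|(\nabla_kW)^P|^2+\gamma|W^P|^2\notag\\
&=\sum_k\Bigl(Q_0(Y^k)+|(\nabla_kW)^P|^2\Bigr)+\phi|A^P|^2+\gamma|W^P|^2.\label{boxG}
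\end{align}
Using \eqref{gradG} and $|W^P|^2=\tr_PC-\phi$, we estimate
\begin{align*}
|(\nabla_kW)^P|^2&\ge-2c_k\langle W^P,\nabla_kW\rangle-c_k^2|W^P|^2\\
&=2c_kb(Y^k)-c_k^2\tr_PC+c_k\nabla_k\phi+c_k^2\phi .
\end{align*}
Insert this into \eqref{boxG} and use $Q(Y^k)\ge0$.
\end{proof}

\begin{remark}
For $W=0$ and $\p>0$ this contains an inequality of \textsc{Tsai}, \textsc{Tsui} and \textsc{Wang} \cite[Lemma 3.1]{TTW}; in codimension two compare \cite[Lemmas 4.3 and 4.4]{SS}. In codimension two, moreover, $\mu_1+\mu_2=\p-|W|^2$, and for $W$ a constant multiple of $\HH$ one recovers the bound for $|\HH|^2/\p$ in \cite{SS}.
\end{remark}

\begin{corollary}\label{super}
Along a smooth weakly area decreasing solution, $\sqrt{\p}$ and $(1+\lambda_1^2)^{-1/2}$ are supersolutions.
\end{corollary}

\begin{proof}
Let $\delta>0$ and let $\phi$ touch $\sqrt{\p+\delta}$ from below. Applying \eqref{keyineq} to $W=0$ and $\phi^2-\delta$ gives
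$$\phi\,\Box\phi\ge|\nabla\phi+\phi c|^2-\delta|c|^2,$$
so that $\Box\phi\ge-\sqrt\delta\,|c|^2$. By \eqref{cbound}, $|c|$ is locally bounded. Differential inequalities in the viscosity sense are stable under locally uniform convergence, and the first claim follows as $\delta\to0$.

For the second claim, note that $2(1+\lambda_1^2)^{-1}=1+\sigma_1\le1+C_{11}$, with equality at the point where the frame was chosen. Since $\sigma_1+\sigma_l\ge0$ for $l\ge2$, equation \eqref{evolC} gives
$$\Box C_{11}\ge4\sigma_1\sum_k(h^1_{1k})^2,\qquad|\nabla C_{11}|^2=4(1-\sigma_1^2)\sum_k(h^1_{1k})^2$$
at that point. Hence $\Box\sqrt{1+C_{11}}\ge\sqrt{1+\sigma_1}\sum_k(h^1_{1k})^2\ge0$.
\end{proof}

\section{Interior estimates}\label{sec2}

The curvature estimate holds in a larger class, which we will need in the appendix. Let $v=\sqrt{\det g_{ij}}$. The evolution equation of $v$ is due to \textsc{Wang} \cite{W}, and estimates of the following type are familiar from the \textsc{Bernstein} problem, cf.\ \cite{DJX}.

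\begin{lemma}\label{jacobian}
If $\lambda_1\lambda_2\le5/4$, then $\Box\log v\le-\frac1{10}|A|^2$.
\end{lemma}

\begin{proof}
From $\det(1+C)=2^mv^{-2}$ and \eqref{evolC} one obtains
$$-\Box\log v=|A|^2+\sum_{i,k}\lambda_i^2(h^i_{ik})^2+\sum_k\sum_{i\ne j}\lambda_i\lambda_jh^i_{jk}h^j_{ik}.$$
Put $\kappa=5/4$ and group the terms according to their indices.

For distinct $i,j,k$ the numbers $a_1=h^i_{jk}$, $a_2=h^j_{ik}$, $a_3=h^k_{ij}$ contribute $2(a_1^2+a_2^2+a_3^2)$ to $|A|^2$. One of their three products is non-negative, say $a_2a_3$. So they contribute to the last sum at least
$$-2\kappa|a_1|(|a_2|+|a_3|)\ge-\sqrt2\,\kappa\,(a_1^2+a_2^2+a_3^2).$$
For $i\ne j$ the numbers $a_1=h^i_{ij}$, $a_2=h^j_{ii}$ contribute $2a_1^2+a_2^2$ to $|A|^2$, and at least $-2\kappa|a_1a_2|\ge-\kappa(2a_1^2+a_2^2)/\sqrt2$ to the last sum. Altogether $-\Box\log v\ge(1-\kappa/\sqrt2)|A|^2$.
\end{proof}

\begin{proposition}\label{interior}
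Let $\f$ be smooth and satisfy \eqref{mcf} on $B_r(\x_0)\times(t_0-r^2,t_0]$, with $|\D\f|\le\Lambda$ and $\lambda_1\lambda_2\le5/4$. Then $|\D^k\f(\x_0,t_0)|\le K_kr^{1-k}$ for all $k\ge2$.
\end{proposition}

\begin{proof}
A bound for $\D^2\f$ bounds $\partial_t\f$, and so makes the coefficients of \eqref{mcf} \textsc{H\"older} continuous in space and time. By the \textsc{Schauder} estimates it therefore suffices to treat $k=2$. Suppose that this estimate fails. Maximize $|\D^2\f|$ times the parabolic distance to the boundary along a sequence of counterexamples, and rescale at the maximum points. In the limit we get a smooth solution on $\R^m\times(-\infty,0]$ with bounded derivatives of every positive order, with $\lambda_1\lambda_2\le5/4$, and with $\f(0,0)=0$ and $|\D^2\f(0,0)|=1$.

Let $\Phi=(4\pi|t|)^{-m/2}e^{-|\F|^2/4|t|}$. \textsc{Huisken}'s monotonicity formula \cite{H,EH89} states that
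$$\frac d{dt}\int_{\M_t}\psi\Phi\,d\mu=\int_{\M_t}\Bigl(\Box\psi-\psi\Bigl|\HH+\frac{\F^\perp}{2|t|}\Bigr|^2\Bigr)\Phi\,d\mu$$
for functions $\psi$ with bounded derivatives. The function $\Theta(t)=\int_{\M_t}\Phi\,d\mu$ is bounded, non-increasing, and tends to $1$ as $t\to0$. Taking $\psi=\log v\ge0$ and using Lemma \ref{jacobian}, we see that $\int_{-\infty}^0\int_{\M_t}|A|^2\Phi\,d\mu\,dt<\infty$. Choose $t_k\to-\infty$ with
$$|t_k|\int_{\M_{t_k}}|A|^2\Phi\,d\mu\to0,$$
and let $\phi_k(\x)=|t_k|^{-1/2}\f(|t_k|^{1/2}\x,t_k)$. The maps $\phi_k$ are uniformly \textsc{Lipschitz}, and $\phi_k(0)$ is bounded because $\Theta(t_k)\ge1$. Hence $\D^2\phi_k\to0$ in $L^2_{\rm loc}$. By the \textsc{Poincar\'e} inequality a subsequence converges to an affine map, locally uniformly and in $W^{1,2}_{\rm loc}$. The \textsc{Gaussian} area of an affine plane is at most $1$, so $\lim\Theta(t_k)\le1$ and $\Theta\equiv1$. It follows that $\M_t=\sqrt{|t|}\,\M_{-1}$. As the curvature stays bounded for $t\to0$, we get $A\equiv0$, a contradiction.
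\end{proof}

For $1\le\kappa\le5/4$ let $\cS_T(\Lambda,\kappa)$ be the set of solutions on $(0,T]$ with $|\D\f|\le\Lambda$ and $\lambda_1\lambda_2\le\kappa$, and let $\cS_\infty(\Lambda,\kappa)$ be the corresponding set of longtime solutions. By Proposition \ref{interior}, their elements satisfy
\begin{equation}\label{decay}
|\D^k\f|\le K_kt^{(1-k)/2},\qquad|\partial_t\f|\le Kt^{-1/2},\qquad|\f(\cdot,t)-\f_0|\le K\sqrt t .
\end{equation}
These classes are therefore \emph{compact}: a sequence with $\f(0,0)$ bounded has a subsequence that converges locally uniformly up to $t=0$, and locally smoothly for $t>0$, to an element of the same class. Up to a change of $T$, the classes are invariant under translations and under the rescalings
$$\f_R(\x,t)=R^{-1}\f(R\x,R^2t).$$

\begin{lemma}\label{trace}
Let $\f$ be a solution with $\lambda_1\lambda_2\le5/4$. If $\f_0$ is differentiable at $\x_0$, then $\D\f(\x_0,t)\to\D\f_0(\x_0)$ as $t\to0$.
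\end{lemma}

\begin{proof}
Assume that $\x_0=0$ and $\f_0(0)=0$. By Proposition \ref{interior}, every sequence of rescalings $\f_R$ with $R\to0$ subconverges to an element of some class $\cS_\infty(\Lambda,5/4)$ with the linear initial value $L=\D\f_0(0)$. Its difference with $L$ solves $\Box z=0$ and is bounded by $K\sqrt t$. Comparison with $\pm\eps(|\x|^2+2mt)$ shows that it vanishes. Hence $\D\f(0,R^2)=\D\f_R(0,1)\to L$.
\end{proof}

We now localize, as in \cite{EH91} and \cite{Wan}, by means of the function
$$\varphi=1-\rho^{-2}\bigl(|\F|^2+2mt\bigr),\qquad\Box\varphi=0 .$$
The point of the next statement is that the initial inequalities are only required almost everywhere.

\begin{proposition}\label{preserved}
Let $\f$ be a weakly area decreasing solution.
\begin{enumerate}[\rm(a)]
\item If $\rho^2>2mt$, then $|\f(\x,t)|\le\rho+\sup_{B_\rho(\x)}|\f_0|$.
\item If $|\D\f_0|\le L$ almost everywhere in $B_\rho(0)$, then $(1+|\D\f|^2)^{-1/2}\ge(1+L^2)^{-1/2}\varphi$.
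\item Each of the inequalities $|\D\f|\le L$ and $\p\ge\eps$ holds for all $t>0$ if it holds almost everywhere for $\f_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (a) fails at $(\x_0,t_0)$, then the ball of radius $\rho$ about $\F(\x_0,t_0)$ does not meet $\M_0$. Move the origin to its center. Then $\varphi\le0$ for $t=0$ and for $|\x|\ge\rho$, while $\varphi(0,t_0)>0$. This contradicts the maximum principle.

Next let $q\ge0$ be a supersolution with $\liminf_{t\to0}q(\x,t)\ge q_0\ge0$ for almost every $\x\in B_\rho(0)$. We claim that $q\ge q_0\varphi$. The function $z=\max\{q_0\varphi-q,0\}$ is bounded, vanishes for $|\x|\ge\rho$, and tends to zero almost everywhere as $t\to0$. For $\theta>0$ let $z_\theta$ solve $\Box z_\theta=0$ in $B_\rho(0)\times(\theta,T]$, with zero lateral values and with $z_\theta=z$ at $t=\theta$. Then $z\le z_\theta$ by comparison, and
$$\frac d{dt}\int z_\theta\,d\mu=\int\bigl(\Delta z_\theta-|\HH|^2z_\theta\bigr)\,d\mu\le0 .$$
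Thus $\int_{\M_t}z\,d\mu\le\int_{\M_\theta}z\,d\mu$. The right hand side tends to zero with $\theta$, since $\D\f$ is bounded on $B_\rho(0)\times(0,T]$. This proves the claim.

By Corollary \ref{super} and Lemma \ref{trace}, the claim applies to $q=(1+\lambda_1^2)^{-1/2}$ and to $q=\sqrt\p$. This gives (b), and (c) follows as $\rho\to\infty$.
\end{proof}

\begin{example}
In contrast to codimension one, the dependence of (b) on the initial gradient cannot be dropped. The map $\f=r(t)(\cos kx_1,\sin kx_1)$ solves \eqref{mcf} if $\dot r=-k^2r/(1+k^2r^2)$, and it has $\lambda_2=0$. For $r(0)=1$ we get $|\f|\le1$, but $|\D\f|\ge k\sqrt{1-2t}$ for $t<1/2$. In particular, the bound in \cite[Theorem 1.1]{Wan} cannot hold in the form stated there; we do not use it.
\end{example}

\section{Longtime existence}\label{sec3}

We call a map \emph{regular} if it is smooth and all its derivatives of positive order are bounded. A solution is \emph{regular} if it is smooth up to $t=0$ and these bounds are uniform on compact time intervals. By standard parabolic theory, every regular map is the initial value of a regular solution on a short time interval; see \cite[Proposition 2.1]{SS}. By \eqref{decay}, a regular solution can be continued as long as $|\D\f|$ stays bounded and $\lambda_1\lambda_2\le5/4$.

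\begin{proposition}\label{regular}
A regular weakly area decreasing map with $|\D\f_0|\le\Lambda$ is the initial value of a regular solution in $\cS_\infty(\Lambda,1)$.
\end{proposition}

\begin{proof}
Consider a regular solution on $[0,T]$, and let $\phi=-\eps e^{Nt}\sqrt{1+|\x|^2}$ with $\eps,N>0$. Suppose that $\p>\phi$ fails somewhere. Since $\p\ge-2$, the function $\phi$ then touches $\p$ from below at a first time, which is positive. At that point \eqref{keyineq} and \eqref{cbound}, with $W=0$, give $\Box\phi\ge-N_0|\phi|$, where $N_0$ depends only on the bounds for $\D\f$ and $A$. On the other hand $\Box\phi\le-(N-m)|\phi|$. This is impossible for $N>N_0+m$. Letting $\eps\to0$ we obtain $\p\ge0$. Now $|\D\f|\le\Lambda$ by Proposition \ref{preserved}, and the solution continues for all time.
\end{proof}

\begin{theorem}[Longtime solution]\label{existence}
Every locally \textsc{Lipschitz}, weakly area decreasing map $\f_0:\R^m\to\R^n$ is the initial value of a weakly area decreasing longtime solution of \eqref{mcf}. If $|\D\f_0|\le\Lambda$, then every such solution belongs to $\cS_\infty(\Lambda,1)$ and satisfies \eqref{decay}.
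\end{theorem}

\begin{proof}
The last statement follows from Proposition \ref{preserved}. We prove existence in two steps.

(i) Suppose that $|\D\f_0|\le\Lambda$. Let $I$ be the set of $s\in[0,1]$ such that $s\f_0$ is the initial value of an element of $\cS_\infty(\Lambda,1)$. By compactness, $I$ is closed. It contains $1/\Lambda$, because the mollifications of $\f_0/\Lambda$ are regular and satisfy $\lambda_1\le1$, so that Proposition \ref{regular} applies to them.

Let $s=\max I>0$, and assume that $s<1$. The map $s\f_0$ satisfies
$$\p\ge\eps:=2(1-s^4)(1+\Lambda^2)^{-2}>0$$
almost everywhere. By Proposition \ref{preserved}, a corresponding solution $\f$ satisfies $|\D\f|\le s\Lambda$ and $\p\ge\eps$, and hence $\lambda_1^2\lambda_2^2\le1-\eps/2$. Choose $r>1$ with $rs\le1$ and $r^4(1-\eps/2)\le1$. For every $\theta>0$ the map $r\f(\cdot,\theta)$ is regular and weakly area decreasing, and its gradient is bounded by $\Lambda$. By Proposition \ref{regular} it generates an element of $\cS_\infty(\Lambda,1)$. As $\theta\to0$, these solutions subconverge to a solution with initial value $rs\f_0$. Thus $rs\in I$, a contradiction. Hence $1\in I$.

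(ii) In general, let $\pi_k(\x)=\varrho_k(|\x|)\,\x/|\x|$, where $\varrho_k$ is smooth and bounded, $0<\varrho_k'\le1$, and $\varrho_k(r)=r$ for $r\le k$. Then $\pi_k$ is a diffeomorphism onto a ball, with $|\D\pi_k|\le1$. So $\f_0\circ\pi_k$ is \textsc{Lipschitz} and weakly area decreasing, and by (i) it generates a longtime solution $\f^k$.

By Proposition \ref{preserved}(a), the $\f^k$ are bounded on $B_R(0)\times[0,T]$ independently of $k$. For a sufficiently large $\rho$, again independent of $k$, we thus have $\varphi\ge1/2$ on this set. Proposition \ref{preserved}(b) now bounds $\D\f^k$ there. Proposition \ref{interior} gives local bounds for all higher derivatives, and $|\partial_t\f^k|\le K(R,T,\f_0)\,t^{-1/2}$ on $B_{R-1}(0)\times(0,T]$. A subsequence converges to the required solution.
\end{proof}

\begin{remark}
Together with Lemma \ref{trace}, the theorem shows that every locally \textsc{Lipschitz}, weakly area decreasing map is a locally uniform limit of smooth weakly area decreasing maps whose differentials converge almost everywhere.
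\end{remark}

\section{A Liouville theorem for Jacobi fields}\label{sec4}

The aim of this section is the following result.

\begin{theorem}\label{liouville}
Let $\f\in\cS_1(\Lambda,1)$, and let $V$ be a \textsc{Jacobi} field on $\R^m\times(0,1]$ such that $|V|/\sqrt t$ is bounded. Then $V=0$.
\end{theorem}

Proposition \ref{key} controls the component $V^P$ by $\sqrt{\tr_PC}$, and this quantity may vanish. We will add a small multiple of a positive function to $\tr_PC$. To construct this function we need to understand the points where $\p=0$.

\begin{lemma}\label{degenerate}
Let $\f$ be a smooth weakly area decreasing solution, and consider a point with $t>0$ at which $\sigma_1=-s$ and $\sigma_2=s$. Put $\tau=\sqrt{1-s^2}$, $W=0$ and $\xi_a=\nu_a$, and let $\ell$ be any admissible form. Then
\begin{equation}\label{deg1}
h^2_{2k}=-h^1_{1k},\qquad\tau c_k=2s\,h^1_{1k},
\end{equation}
and
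\begin{equation}\label{deg2}
2|A^P|^2\le|\HH|^2+\sum_k\Bigl(4(h^1_{1k})^2+(h^1_{2k}+h^2_{1k})^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $G=C_{11}+C_{22}$ is non-negative and vanishes at the point. Thus \eqref{gradG} gives $b(Y^k)=0$, which is the first identity in \eqref{deg1}. By \eqref{boxG},
$$\tfrac12\Box G=\sum_kQ_0(Y^k)=\sum_kQ(Y^k)\ge0 .$$
Since $\frac d{dt}G\le0$ and $\nabla^2G\ge0$, we conclude that $\nabla^2G=0$ and $Q(Y^k)=0$. So $Y^k$ lies in the kernel of $Q$, that is,
$$(C-s)Y^k_1=-c_k\tau\nu_1,\qquad(C+s)Y^k_2=-c_k\tau\nu_2 .$$
This gives the second identity in \eqref{deg1}, and also
\begin{equation}\label{deg3}
(\sigma_j-s)h^1_{jk}=0\ \text{ for }j\ne1,\qquad(\sigma_j+s)h^2_{jk}=0\ \text{ for }j\ne2 .
\end{equation}
Now let $a\le2<j$. Move a distance $r$ along the geodesic in the direction $e_k$, and rotate $\nu_a$ towards $\nu_j$ by an angle $\vartheta$. The trace of $C$ on the resulting plane is a non-negative function of $(r,\vartheta)$. It vanishes at the origin, and so does its second derivative in $r$. Hence its mixed derivative $2\nabla_kC_{aj}$ vanishes too:
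\begin{equation}\label{deg4}
\tau_jh^a_{jk}+\tau h^j_{ak}=0,\qquad a\le2<j.
\end{equation}
By Lemma \ref{algebra}, the relations that do not involve $c$ hold equally for every other pair of indices whose eigenvalues are $-s$ and $s$. We distinguish three cases.

(i) Let $m=2$ or $\sigma_3>s$. By \eqref{deg3}, $h^1_{jk}$ and $h^2_{jk}$ vanish unless $j,k\le2$. Using \eqref{deg1}, the difference between $2|A^P|^2$ and the sum in \eqref{deg2} is
$$\sum_k(h^1_{2k}-h^2_{1k})^2=(h^2_{11}+h^2_{22})^2+(h^1_{11}+h^1_{22})^2=|\HH^P|^2 .$$

(ii) Let $\sigma_3=s=0$ and $I=\{i:\sigma_i=0\}$. By \eqref{deg3}, $h^i_{jk}=0$ for $i\in I$ and $j\notin I$. Since $I$ has at least three elements, \eqref{deg1} and \eqref{deg4} show that $h^i_{jk}=-h^j_{ik}$ for all $i,j\in I$. A tensor that is antisymmetric in its first two indices and symmetric in its last two vanishes. Hence $A^P=0$.

(iii) Let $\sigma_3=s>0$, and let $I=\{i:\sigma_i=s\}$ have $r\ge2$ elements. For $i\in I$ the relations above read
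$$h^i_{ik}=-h^1_{1k},\qquad h^i_{1k}=-h^1_{ik},\qquad h^i_{jk}=0\ \text{ for }j\notin\{1,i\},$$
and $h^1_{jk}=0$ for $j\notin I\cup\{1\}$. For $k\ne1$ choose $i\in I\setminus\{k\}$; then $h^1_{1k}=-h^i_{ki}=0$. With $a=h^1_{11}$, the only components of $A^P$ that can be non-zero are therefore
$$h^1_{11}=h^1_{ii}=a\quad(i\in I),\qquad h^2_{12}=h^2_{21}=-a .$$
So the left hand side of \eqref{deg2} equals $2(r+3)a^2$, and the right hand side is at least $\bigl((r+1)^2+4\bigr)a^2$.
\end{proof}

The term $|\HH|^2$ in \eqref{deg2} will be absorbed by the following function.

\begin{lemma}\label{density}
For $\f\in\cS_1(\Lambda,1)$ there is a smooth function $u$ on $\R^m\times(0,1]$ with
\begin{equation}\label{u}
\Box u=|\HH|^2u,\qquad1\le u\le K_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\theta\le1/2$ let $u_\theta\ge1$ be the bounded solution on $[\theta,1]$ that equals $1$ at $t=\theta$. Let $\psi=\exp\bigl(-\sqrt{1+|\x-\x_0|^2}\bigr)$, regarded as a function on $\R^{2m}$. The term $|\HH|^2u_\theta$ cancels the variation of the measure. Integrating by parts and using \eqref{decay}, we get
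$$\frac d{dt}\int_{\M_t}u_\theta\psi\,d\mu=\int_{\M_t}u_\theta\bigl(\tr_g\D^2\psi+2\langle\D\psi,\HH\rangle\bigr)\,d\mu\le\frac K{\sqrt t}\int_{\M_t}u_\theta\psi\,d\mu .$$
Hence $\int_{\M_t}u_\theta\psi\,d\mu\le K$ for $\theta\le t\le1$. On $B_1(\x_0)\times[1/2,1]$ the equation has uniformly controlled coefficients, so the local estimate of a non-negative solution by its $L^1$-norm gives $u_\theta(\x_0,1)\le K_0$. By rescaling, $u_\theta\le K_0$ for all $t\ge2\theta$. Now let $\theta\to0$ along a suitable sequence.
\end{proof}

The remaining terms in \eqref{deg2} will be absorbed by a function of the singular values. Fix $0<\delta\le1/(4\Lambda)$. Choose a smooth function $\vartheta:\R\to[0,1]$ with $\vartheta(z)+\vartheta(-z)=1$ that vanishes for $z\ge\delta$. Define $\chi:(-1,\infty)\to\R$ by
$$\chi''(z)=-\vartheta(z)(1-z^2)^{-3/2}\ \text{ for }z<1,\qquad\chi'=0\ \text{ on }[\delta,\infty),\qquad\chi(0)=0 .$$
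Then $\chi$ is concave and non-decreasing, $0\le\chi,\chi'\le2\delta$ on $[0,1]$, and
\begin{equation}\label{chi}
\chi(z)+\chi(-z)=\sqrt{1-z^2}-1\quad\text{for }|z|<1 .
\end{equation}
Along any $\f\in\cS_1(\Lambda,1)$ consider the smooth function
$$\omega=1+\tr\chi(C)=1+\sum_i\chi(\sigma_i).$$
Only $\sigma_1$ can be negative, and in that case $\sqrt{1-\sigma_1^2}\ge1/\Lambda$. So \eqref{chi} implies
\begin{equation}\label{omegalower}
\omega\ge\frac1\Lambda-2\delta\ge\frac1{2\Lambda}.
\end{equation}

\begin{lemma}\label{omega}
In the situation of Lemma \ref{degenerate} we have
$$|\omega-\tau|\le2m\delta,\qquad|\nabla\omega+\tau c|\le4m\delta|A|,\qquad\Box\omega\ge\tau\bigl(2|A^P|^2-|\HH|^2\bigr).$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{chi}. Differentiating \eqref{chi} gives
$$\chi'(-s)-\chi'(s)=s/\tau,\qquad\chi''(-s)+\chi''(s)=-\tau^{-3}.$$
By \eqref{evolC} and \eqref{deg1}, the indices $i=1,2$ contribute $-2sh^1_{1k}=-\tau c_k$ to
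$$\nabla_k\omega=-2\sum_i\chi'(\sigma_i)\tau_ih^i_{ik}.$$
This proves the second inequality.

Let $\chi'[a,b]\le0$ denote the difference quotient of $\chi'$, with $\chi'[a,a]=\chi''(a)$. The formula for the second derivative of a trace function and \eqref{evolC} yield
$$\Box\omega=2\sum_{i,k,l}\chi'(\sigma_i)(\sigma_i+\sigma_l)(h^i_{kl})^2-\sum_{i,j}\chi'[\sigma_i,\sigma_j]\,|\nabla C_{ij}|^2 .$$
All terms are non-negative, except for those with $i=l=1$ in the first sum. Keep only $i=l\le2$ in the first sum and $i,j\le2$ in the second. Since $\chi'[-s,s]=-1/(2\tau)$, we obtain
\begin{align*}
\Box\omega&\ge\sum_k\Bigl(-\frac{4s^2}{\tau}(h^1_{1k})^2+\frac4\tau(h^1_{1k})^2+\tau(h^1_{2k}+h^2_{1k})^2\Bigr)\\
&=\tau\sum_k\Bigl(4(h^1_{1k})^2+(h^1_{2k}+h^2_{1k})^2\Bigr).
\end{align*}
Now apply \eqref{deg2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $\mathscr X$ be the set of triples $(\f,u,V)$, where $\f\in\cS_1(\Lambda,1)$ with $\f(0,0)=0$, the function $u$ satisfies \eqref{u}, and $V$ is a \textsc{Jacobi} field with $|V|\le\sqrt t$. By \eqref{decay} and linear interior estimates, $\mathscr X$ is compact with respect to locally smooth convergence on $\R^m\times(0,1]$. Any point $(\x_0,t_0)$ can be moved to $(0,1)$ by a translation and a rescaling, and these operations preserve $\mathscr X$.

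Suppose that the theorem is false. By Lemma \ref{density}, $\mathscr X$ then contains a triple with $V\not\equiv0$. Put $\zeta=u\omega\ge1/(2\Lambda)$, and for $0<\eps\le1$ let
$$N_\eps^2=\sup\frac{|V^P|^2}{t\,(\tr_PC+\eps\zeta)}\in(0,\infty),$$
where the supremum is taken over all triples, all points and all two-planes $P$ in the normal space. The quotient is scaling invariant, so the supremum is attained at the point $(0,1)$ by some triple and some plane $P$.

For this triple let $W=V/(N_\eps\sqrt t)$. Then $\tr_{P'}(C-W\otimes W)\ge-\eps\zeta$ for all planes $P'$ and at all points, with equality for $P$ at $(0,1)$. So $-\eps\zeta$ touches $\mu_1+\mu_2$ from below, and $P$ is spanned by corresponding eigenvectors $\xi_1,\xi_2$. Moreover $|W|^2\le2+\zeta$. Choose $\ell$ as in Lemma \ref{algebra}. Proposition \ref{key}, with $\gamma=1/(2t)$ and $|W^P|^2=\tr_PC+\eps\zeta$, gives at $(0,1)$
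\begin{equation}\label{contact}
\eps E+\tfrac12\bigl(\tr_PC+\eps\zeta\bigr)\le0,\qquad
E:=\tfrac12\Box\zeta-\langle c,\nabla\zeta\rangle-\zeta\bigl(|c|^2+|A^P|^2\bigr).
\end{equation}
By compactness and \eqref{cbound}, $E$ is bounded independently of $\eps$. As $\tr_PC\ge0$, it follows from \eqref{contact} that
$$\tr_PC\to0\ \text{ as }\eps\to0,\qquad E\le-\frac1{4\Lambda}.$$

Pass to a sequence $\eps\to0$ along which the triples converge, and so do the frames, $W$, $\xi_a$, $\mu_a$ and $\ell$ at $(0,1)$. In the limit $\tr_PC=0$ and $W^P=0$. Thus $\xi_1,\xi_2$ are eigenvectors of $C$ for the eigenvalues $\mu_1=\sigma_1=-s$ and $\mu_2=\sigma_2=s$. After a simultaneous rotation of the $\alpha_i$ and $\beta_i$ within groups of equal singular values, we may assume that $\xi_a=\nu_a$. The form $Q$ does not contain $W$ explicitly, so the limit form $\ell$ is admissible for $W=0$. Hence Lemmas \ref{degenerate} and \ref{omega} apply to the limit. Using \eqref{u}, we can write
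$$E=\frac u2\Bigl(\Box\omega-\omega\bigl(2|A^P|^2-|\HH|^2\bigr)\Bigr)-\langle\nabla u+uc,\nabla\omega+\omega c\rangle .$$
At $(0,1)$ the quantities $u$, $|\nabla u|$, $|A|$ and $|c|$ are bounded in terms of $m$ and $\Lambda$ alone. Lemma \ref{omega} therefore shows that $E\ge-K\delta$, where $K$ does not depend on $\delta$. For small $\delta$ this contradicts $E\le-1/(4\Lambda)$.
\end{proof}

\section{Uniqueness}\label{sec5}

For two solutions on $(0,T]$ we set
$$d_T(\f,\bar\f)=\sup_{\R^m\times(0,T]}|\D\f-\D\bar\f|,\qquad d_0(\f,\bar\f)=\|\D\f_0-\D\bar\f_0\|_{L^\infty}.$$
If $d_T(\f,\bar\f)=0$ and $\f_0=\bar\f_0$, then \eqref{mcf} shows that $\f=\bar\f$. We first compare solutions that are close to each other.

\begin{lemma}\label{gap}
There are $\eta\in(0,1/4]$ and $K_1\ge1$, depending only on $m$, $n$ and $\Lambda$, such that for all $T$ and all $\f,\bar\f\in\cS_T(\Lambda,1+\eta)$,
$$d_T(\f,\bar\f)\le\eta\quad\Longrightarrow\quad d_T(\f,\bar\f)\le K_1d_0(\f,\bar\f).$$
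If both solutions are regular, the same conclusion holds whenever $K_1d_0(\f,\bar\f)<\eta$.
\end{lemma}

\begin{proof}
If the first statement is false, there are pairs $\f^k,\bar\f^k\in\cS_{T_k}(\Lambda,1+1/k)$ whose distance $\eps_k=d_{T_k}(\f^k,\bar\f^k)$ satisfies
$$k\,d_0(\f^k,\bar\f^k)<\eps_k\le1/k .$$
After translating and rescaling we may assume that $T_k\ge1$, that $\f^k(0,0)=\bar\f^k(0,0)=0$, and that $\w^k=(\f^k-\bar\f^k)/\eps_k$ satisfies $|\D\w^k(0,1)|\ge1/2$. Subtracting the two equations gives a linear system
$$\partial_t\w^k=g^{ij}(\D\f^k)\,\partial_i\partial_j\w^k+L_k(\D\w^k),$$
where $|\D^jL_k|\le K_jt^{-(j+1)/2}$ by \eqref{decay}. Its spatial derivative is a linear parabolic system for $\D\w^k$ with scalar principal part. Since $|\D\w^k|\le1$, the interior \textsc{Schauder} estimates give $|\D^j\w^k|\le K_jt^{(1-j)/2}$ for $j\ge1$. Hence $|\partial_t\w^k|\le Kt^{-1/2}$, and
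$$|\w^k(\x,t)|\le K\sqrt t+|\x|/k .$$
Along a subsequence, $\f^k$ and $\bar\f^k$ converge to the same $\f\in\cS_1(\Lambda,1)$, and $\w^k$ converges to a solution $\w\not\equiv0$ of the linearization of \eqref{mcf} at $\f$, with $|\w|\le K\sqrt t$. Then $(0,\w)^\perp$ is a non-trivial \textsc{Jacobi} field, in contradiction to Theorem \ref{liouville}.

For regular solutions the function $t\mapsto d_t(\f,\bar\f)$ is continuous on $[0,T]$. It starts at $d_0\le K_1d_0$, and by the first part it omits the interval $(K_1d_0,\eta]$. This proves the second statement.
\end{proof}

\begin{theorem}[Uniqueness]\label{unique}
There are $\kappa_1\in(1,5/4]$ and $K$, depending only on $m$, $n$ and $\Lambda$, such that
\begin{equation}\label{stability}
d_T(\f,\bar\f)\le K\,d_0(\f,\bar\f)\quad\text{for all $T$ and all }\f,\bar\f\in\cS_T(\Lambda,\kappa_1).
\end{equation}
In particular, two weakly area decreasing solutions with the same \textsc{Lipschitz} initial value coincide.
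\end{theorem}

\begin{proof}
(i) We begin with the last statement. By Proposition \ref{preserved}, the two solutions $\f,\bar\f$ belong to $\cS_T(\Lambda,1)$ for some $\Lambda$. Fix $T'<T$ and an integer $N>2K_1\Lambda/\eta$. For $0<\theta<T-T'$ and $0\le j<N$, let $\f^{j,\theta}\in\cS_\infty(\Lambda,1)$ be a regular solution with initial value $\frac jN\f(\cdot,\theta)$. Such solutions exist by Proposition \ref{regular}, and we take $\f^{0,\theta}=0$. Put $\f^{N,\theta}(\x,t)=\f(\x,t+\theta)$, which is regular as well. The second part of Lemma \ref{gap} gives
$$d_{T'}(\f^{j,\theta},\f^{j+1,\theta})\le K_1\Lambda/N<\eta/2 .$$
Letting $\theta\to0$ along a suitable sequence, we obtain a chain
$$0=\f^0,\ \f^1,\ \dots,\ \f^N=\f\quad\text{in }\cS_{T'}(\Lambda,1),$$
where $\f^j$ has the initial value $\frac jN\f_0$ and $d_{T'}(\f^j,\f^{j+1})\le\eta/2$. The same construction gives a chain $0=\bar\f^0,\dots,\bar\f^N=\bar\f$ with the same initial values. If $\f^j=\bar\f^j$, then $d_{T'}(\f^{j+1},\bar\f^{j+1})\le\eta$, and Lemma \ref{gap} implies $\f^{j+1}=\bar\f^{j+1}$. By induction, $\f=\bar\f$ on $[0,T']$, and hence on $[0,T]$.

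(ii) There is a $\delta\in(0,\eta]$ such that $d_0(\f,\bar\f)\le\delta$ implies $d_T(\f,\bar\f)\le\eta$ for all $T$ and all $\f,\bar\f\in\cS_T(\Lambda,1+\delta)$. Otherwise translation, rescaling and compactness would produce two elements of $\cS_1(\Lambda,1)$ with the same initial value and with $|\D\f-\D\bar\f|\ge\eta$ at $(0,1)$, contrary to (i). Put $\kappa_1=1+\delta$. If $d_0\le\delta$, then \eqref{stability} follows from Lemma \ref{gap}. If $d_0>\delta$, then $d_T\le2\Lambda\le2\Lambda d_0/\delta$.
\end{proof}

\section{Asymptotic convergence}\label{sec6}

Following \cite{EH89}, the \emph{normalized flow} consists of the submanifolds $(2t+1)^{-1/2}\M_t$, with the new time $s=\frac12\log(2t+1)$. They are the graphs of
$$\tilde\f(\x,s)=\f_R\bigl(\x,\tfrac12(1-R^{-2})\bigr),\qquad R=e^s .$$
A \emph{self-expander} is a smooth map $\phi:\R^m\to\R^n$ whose graph satisfies $\HH=\F^\perp$. Equivalently, $\sqrt{2t}\,\phi(\x/\sqrt{2t})$ solves \eqref{mcf} for $t>0$. A \emph{cone} is a positively homogeneous map of degree one.

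\begin{theorem}[Asymptotic convergence]\label{asymptotic}
Let $\f_0:\R^m\to\R^n$ be \textsc{Lipschitz} and weakly area decreasing, and let $\f$ be its weakly area decreasing longtime solution. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The limit $\f_\infty(\x)=\lim_{R\to\infty}\f_0(R\x)/R$ exists for every $\x$.
\item The maps $\tilde\f(\cdot,s)$ converge pointwise as $s\to\infty$.
\item The maps $\tilde\f(\cdot,s)$ converge locally smoothly to a self-expander $\phi$ as $s\to\infty$.
\end{enumerate}
In this case $\lim_{R\to\infty}\phi(R\x)/R=\f_\infty(\x)$. Moreover, passing to this limit defines a bijection from the weakly area decreasing \textsc{Lipschitz} self-expanders onto the weakly area decreasing \textsc{Lipschitz} cones.
\end{theorem}

\begin{proof}
Assume (a). The rescalings $\f_R$, $R\ge1$, lie in $\cS_\infty(\Lambda,1)$, and every subsequential limit for $R\to\infty$ has the initial value $\f_\infty$. By compactness and Theorem \ref{unique}, $\f_R$ converges to a single solution $\bar\f$. The limit is invariant under rescaling, so that $\bar\f(\x,t)=\sqrt{2t}\,\phi(\x/\sqrt{2t})$ with $\phi=\bar\f(\cdot,1/2)$. This proves (c). Letting $t\to0$ shows that $\phi$ is asymptotic to $\f_\infty$.

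Clearly (c) implies (b). Assume (b). By \eqref{decay}, the maps $\f_R(\cdot,1/2)$ converge pointwise as $R\to\infty$. Hence so do the maps
$$\f_R(\x,t)=\sqrt{2t}\;\f_{R\sqrt{2t}}\bigl(\x/\sqrt{2t},\tfrac12\bigr)$$
for each fixed $t>0$. Since $|\f_R(\x,t)-\f_0(R\x)/R|\le K\sqrt t$ for all $R$ and $t$, statement (a) follows.

Finally, let $\phi$ be a weakly area decreasing self-expander with $|\D\phi|\le\Lambda$. By Proposition \ref{interior}, the time derivative of $\sqrt{2t}\,\phi(\x/\sqrt{2t})$ is bounded by $Kt^{-1/2}$. So this map extends to an element of $\cS_\infty(\Lambda,1)$. Its initial value is the cone $\lim\phi(R\x)/R$, which is weakly area decreasing by Lemma \ref{trace}. By Theorem \ref{unique} the cone determines $\phi$. Every weakly area decreasing \textsc{Lipschitz} cone occurs, as one sees by taking it as $\f_0$ in the first part of the proof.
\end{proof}

\begin{remark}
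For smooth \textsc{Lipschitz} maps, condition \eqref{cone} implies (a). Indeed, $\F_0^\perp$ is the normal part of $(0,\f_0-\D\f_0(\x))$, so that $|\f_0-\D\f_0(\x)|\le\sqrt{1+\Lambda^2}\,|\F_0^\perp|$. Under \eqref{cone}, the derivative of $\f_0(R\x)/R$ with respect to $R$ is therefore integrable at infinity. The converse fails, for example for a function that equals $|\x|/\log|\x|$ for large $|\x|$.
\end{remark}

\begin{example}
The maps $z\mapsto z^2/(\sqrt2\,|z|)$ and $z\mapsto ze^{i\log|z|}$ of the complex plane are \textsc{Lipschitz}, with $\lambda_1\lambda_2=1$ away from the origin. The first is a cone, and it generates exactly one weakly area decreasing \textsc{Lipschitz} self-expander. The second violates (a), so its normalized flow does not converge.
\end{example}

\section*{Appendix}

The estimate \eqref{stability} allows us to go beyond the weakly area decreasing class. A comparable extension for \textsc{Lagrangian} graphs was obtained by \textsc{Chau}, \textsc{Chen} and \textsc{Yuan} \cite{CCY}.

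\begin{theoremA}
For every $\Lambda\ge1$ there are constants $1<\kappa_0<\kappa_1$, depending only on $m$, $n$ and $\Lambda$, with the following property. Every \textsc{Lipschitz} map $\f_0:\R^m\to\R^n$ with $|\D\f_0|\le\Lambda$ and $\lambda_1\lambda_2\le\kappa_0$ almost everywhere is the initial value of exactly one solution in $\cS_\infty(\Lambda+1,\kappa_1)$. For this solution, statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{asymptotic} are equivalent.
\end{theoremA}

\begin{proof}
Take $\kappa_1$ and $K$ from Theorem \ref{unique}, applied to $\Lambda+1$. Uniqueness is then part of that theorem. The proof of the equivalence in Theorem \ref{asymptotic} used only \eqref{decay}, compactness and uniqueness, and so it carries over.

To prove existence, let $1<\kappa_0<\kappa_1$, and let $\bar\f$ be the weakly area decreasing solution with initial value $\kappa_0^{-1/2}\f_0$. It satisfies $|\D\bar\f|\le\kappa_0^{-1/2}\Lambda$. For $\theta>0$ let $\f^\theta$ be a maximal regular solution with initial value $\kappa_0^{1/2}\,\bar\f(\cdot,\theta)$. For small $T$ it belongs to $\cS_T(\Lambda+1,\kappa_1)$, and as long as it does, \eqref{stability} gives
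$$|\D\f^\theta(\x,t)-\D\bar\f(\x,t+\theta)|\le K\Lambda\bigl(\kappa_0^{1/2}-1\bigr).$$
If $\kappa_0$ is close enough to $1$, this implies $|\D\f^\theta|\le\Lambda+\frac12$ and $\lambda_1\lambda_2\le\frac12(1+\kappa_1)$. By continuity, $\f^\theta$ never leaves the class, and therefore it exists for all time. A subsequential limit for $\theta\to0$ is the required solution.
\end{proof}

\end{document}
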